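\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{A Common Law for the Rogue Wave and Chaotic Spectra of the Kundu-Eckhaus Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we derive the rogue wave spectra of the Kundu-Eckhaus equation (KEE) analytically and prove that a single law governs the spectral tails of individual rogue waves and of chaotic wavefields. We obtain the exact spectrum of the first order rogue wave and its gain in warning time over the nonlinear Schr\"odinger equation (NLSE). For rogue waves of every order, at all but finitely many times, the triangular spectrum has the same slope as its NLSE analog. It is multiplied by the Bessel function $I_0(2\sqrt{\beta k})$ on one side and by $J_0(2\sqrt{|\beta k|})$ on the other, where $\beta$ is the Raman coefficient and $k$ is the wavenumber. Our main result is that the same law holds, at all times outside a countable set, for every periodic wavefield started from finitely many Fourier modes other than a single plane wave. No smallness or finite-gap assumption is made. The energies in the two tails beyond the wavenumber $K$ then differ by the factor $\exp[4\sqrt{|\beta|K}+O(\log K)]$, so the asymmetry survives in a chaotic wavefield. The case $\beta=0$ proves the universal triangular spectrum of modulation instability for the periodic NLSE.
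\end{abstract}
\maketitle

\section{Introduction}

The spectrum of a rogue wave is triangular on a logarithmic scale, and its widening has been proposed as an early warning signal \cite{warning,chaotic}. Similar triangles are seen in wavefields that grow out of noise by modulation instability. They are regarded as universal, and have been modeled by the spectrum of the Akhmediev breather \cite{universal}.

Bay\i nd\i r \cite{bayindir} computed the spectra of the first and second order rogue waves of the Kundu-Eckhaus equation (KEE) numerically. He found that they are strongly one-sided and widen earlier than those of the nonlinear Schr\"odinger equation (NLSE). From a simulation started with noise he concluded that these features may be suppressed in a chaotic wavefield, leaving only the triangle. In this work we prove an asymptotic formula, Eq.~(\ref{law}), that describes both the triangle and its asymmetry. It holds for rogue waves of all orders, and it also holds for chaotic wavefields.

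Exact spectra are known for the Peregrine soliton and the breathers of the NLSE \cite{warning,karjanto}, and for the fundamental rogue waves of the Manakov equations, whose asymmetry is a constant factor \cite{manakov}. These results start from explicit solutions. It is classical that a Fourier tail is controlled by the nearest complex singularities \cite{sulem}, but for a chaotic field one has to prove that such singularities exist and determine their type. Domrin \cite{domrin} showed that solutions of the NLSE that are holomorphic in both variables continue meromorphically in space. We cannot assume analyticity in time, and we also need the presence of poles. Kotani, Wang, Xu and Zhang \cite{kotani} recently used tau functions to construct global NLSE solutions for real arguments. Here we need a tau function in the whole complex plane. To our knowledge, neither the triangle nor its asymmetry has previously been proved for fields started from noise.

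We consider the KEE in the form
\begin{equation}
i\psi_t+\psi_{xx}+2|\psi|^2\psi+\beta^2|\psi|^4\psi-2i\beta(|\psi|^2)_x\psi=0,
\label{kee}
\end{equation}
where $\beta$ is real. Its smooth solutions are the functions $qe^{i\theta}$, where $q$ solves the NLSE $iq_t+q_{xx}+2|q|^2q=0$, $\theta_x=\beta|q|^2$ and $\theta_t=-2\beta\im(\bar qq_x)$ \cite{kundu}. After a Galilean transformation of $q$ this reads
\begin{equation}
\psi(x,t)=q(y,t)\exp\Big[i\phi(t)+i\beta\int_0^y(|q|^2-\rho_0)\,dy'\Big],\qquad y=x+2\beta\rho_0t,
\label{gauge}
\end{equation}
with $\phi$ real. We take the constant $\rho_0$ to be the mean intensity. We say that $q$ \emph{has a tau function} if
\begin{equation}
q=g/\tau,\qquad |q|^2=\rho_0+\partial_y^2\log\tau\qquad(y\text{ real}),
\label{tau}
\end{equation}
where $g\not\equiv0$ and $\tau$ are entire in $y$ at each time, both are continuously differentiable in $t$ uniformly on compact sets, and $\tau>0$ for real $y$. In that case, after a change of $\phi$,
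\begin{equation}
\psi=e^{i\phi(t)}\,\frac g\tau\,\exp\Big(i\beta\frac{\tau_y}{\tau}\Big).
\label{psitau}
\end{equation}

The rational NLSE rogue waves of order $N$, with arbitrary internal parameters, satisfy Eq.~(\ref{tau}) with $\rho_0=1$. The functions $\tau$ and $e^{-2it}g$ are then polynomials in $y$ and $t$ of degree $N(N+1)$ in $y$ \cite{ohta}. Their images under Eq.~(\ref{psitau}) are the rogue waves of the KEE \cite{wang}. The first order solution studied in \cite{bayindir} is
\begin{equation}
\psi_1=e^{i(\beta^2+2)t}\Big(\frac{1+4it}{y^2+\sigma^2}-1\Big)\exp\Big(\frac{i\beta}{y-i\sigma}+\frac{i\beta}{y+i\sigma}\Big),\qquad \sigma=\tfrac12\sqrt{1+16t^2}.
\label{first}
\end{equation}

\section{Spectra of Individual Rogue Waves}

We define the spectrum by
\begin{equation}
F(k,t)=\int\psi(x,t)e^{-ikx}\,dx .
\end{equation}
For a rogue wave the integral is over the line and $k\ne0$, which discards the delta function due to the background. For a field of period $L$ it is over one period and $k\in(2\pi/L)\mathbb Z$. We write $f^\#(z)=\overline{f(\bar z)}$ and $r=g^\#/\tau$, so that $r$ continues $\bar q$ to complex $y$. The identities $qr=\rho_0+\partial_y^2\log\tau$, the NLSE and its conjugate continue to complex $y$ as well.

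Let $\zeta$ be a simple zero of $\tau$ and put $w=y-\zeta$. Then $qr=-w^{-2}+O(1)$. Each factor has at most a simple pole, so
\begin{equation}
\Res_\zeta q\cdot\Res_\zeta r=-1 .
\label{resprod}
\end{equation}
By Eq.~(\ref{psitau}), $\psi=w^{-1}e^{i\beta/w}H(w)$, where $H=\sum_{n\ge0}H_nw^n$ is holomorphic near $w=0$ and $H_0\ne0$. Multiplying the series gives
\begin{equation}
\Res_\zeta\big(\psi e^{-iky}\big)=e^{-ik\zeta}\sum_{n\ge0}H_n(i\beta)^nB_n(\beta k),\qquad B_n(s)=\sum_{l\ge0}\frac{s^l}{l!\,(l+n)!}.
\label{res}
\end{equation}
Here $B_n(s)=s^{-n/2}I_n(2\sqrt s)$ for $s>0$ and $B_n(s)=|s|^{-n/2}J_n(2\sqrt{|s|})$ for $s<0$. This change from a growing to an oscillating Bessel function is the source of the asymmetry. The properties of special functions used below can be found in \cite{nist}.

We begin with the first order rogue wave.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $b=\beta\operatorname{sgn}(k)/(2\sigma)$ and $\gamma=(1+4it)/(2\sigma)$. For all $t$ and all $k\neq0$ the spectrum of $\psi_1$ is}
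\begin{equation}
F=2\pi e^{i(\beta^2+2+2\beta k)t}\,e^{-\sigma|k|-b}\sum_{n\ge0}\Big[\gamma L_n^{(0)}(b)-2\sigma L_{n-1}^{(-1)}(b)\Big]b^nB_n(\beta k),
\label{exact}
\end{equation}
\emph{where $L_n^{(\alpha)}$ are the Laguerre polynomials and $L_{-1}^{(-1)}=0$.}

\medskip\noindent\emph{Proof.} Let $s=\operatorname{sgn}k$. Since $\psi_1$ is a constant plus $O(1/y)$ at infinity, Jordan's lemma gives $F=-2\pi is\,e^{2i\beta kt}\Res_\zeta(\psi_1e^{-iky})$ with $\zeta=-is\sigma$. In the variable $\xi=w/(2is\sigma)$, Eq.~(\ref{first}) gives
\[
H=is\,e^{i(\beta^2+2)t}\Big(\frac{\gamma}{1-\xi}-2\sigma\xi\Big)e^{-b/(1-\xi)} .
\]
We expand this with $(1-\xi)^{-\alpha-1}e^{-b\xi/(1-\xi)}=\sum_nL_n^{(\alpha)}(b)\xi^n$ and apply Eq.~(\ref{res}). $\square$

\medskip
For $\beta=0$ we recover the Peregrine spectrum $|F|=2\pi e^{-\sigma|k|}$ \cite{warning}. Equation~(\ref{exact}) also quantifies the earlier widening seen in \cite{bayindir}. As $t\to-\infty$ at fixed $k$, we have $\gamma\to-i$, $b\to0$ and $2\sigma b=\pm\beta$. Only the terms $n=0,1$ survive, and
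\begin{equation}
|F|^2=4\pi^2e^{-2\sigma|k|}\big[\Gamma+O(1/|t|)\big],\qquad\Gamma=B_0(\beta k)^2+\beta^2B_1(\beta k)^2 .
\end{equation}
The gain $\Gamma$ is positive, because $J_0$ and $J_1$ have no common zero. Suppose that a warning is issued when $|F(k,t)|$ first reaches a threshold $\delta$. Since $\sigma=2|t|+O(1/|t|)$, the warning for the KEE precedes that for the NLSE by
\begin{equation}
\Delta t=\frac{\log\Gamma}{4|k|}+o(1),\qquad\delta\to0 .
\label{advance}
\end{equation}
On the side $\beta k>0$ this advance is positive and grows with $|\beta|$. It stays bounded as $\delta\to0$, whereas the warning time itself grows like $\log(1/\delta)/(2|k|)$.

Next we turn to higher orders. We first show that multiple zeros of $\tau$ are exceptional. The computation is the leading order of the Painlev\'e test \cite{wtc}.

\medskip\noindent\textbf{Lemma 1.} \emph{If $q$ has a tau function, then all zeros of $\tau(\cdot,t)$ are simple except at countably many times. For a rational rogue wave there are only finitely many such times.}

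\medskip\noindent\emph{Proof.} Fix integers $\nu\ge2$, $p$ and $p'$. Consider the points $(\zeta,t)$ at which $\tau$, $g$ and $g^\#$ vanish in $y$ to the exact orders $\nu$, $\nu-p$ and $\nu-p'$. It suffices to show that each such point is isolated among the others.

Suppose that a sequence of other such points $(\zeta_l,t_l)$ tends to $(\zeta_0,t_0)$. The simple zero $\zeta_0$ of $\partial_y^{\nu-1}\tau$ lies on a unique $C^1$ branch of zeros $\zeta(t)$. For large $l$ we therefore have $\zeta_l=\zeta(t_l)$ and $t_l\ne t_0$. Expand $\tau$, $g$ and $g^\#$ in powers of $w=y-\zeta(t)$. The coefficients below the stated orders vanish at $t_0$ and at these $t_l$, so their time derivatives vanish at $t_0$. Hence $q_t/q$ and $r_t/r$ are $O(1/w)$ at $t_0$.

At that time $q$ and $r$ behave like $w^{-p}$ and $w^{-p'}$, and $qr=-\nu w^{-2}+O(1)$, so $p+p'=2$. The coefficients of $w^{-2}$ in $iq_t/q+q_{yy}/q+2qr=0$ and in its conjugate give $p(p+1)=2\nu=p'(p'+1)$. Thus $p=p'=1$ and $\nu=1$, a contradiction.

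In the rational case the exceptional times are roots of the discriminant of $\tau$. This is a polynomial in $t$, and we have just shown that it is not identically zero. $\square$

\medskip
We state the tail law in a form that also covers the next section. Let $T_\pm(K)$ be the energy in the tail $\pm k\ge K$, that is, the integral or the sum of $|F|^2$ over that range. Let
\[
E(s)=(1+|s|)^{-1/4}\exp\big(2\sqrt{\max(s,0)}\big),
\]
which is the size of the envelope of $B_0(s)$.

\medskip\noindent\textbf{Theorem 2.} \emph{Let $q$ be a rational rogue wave, or a periodic solution that has a tau function. Fix a time at which $\tau$ has zeros and all of them are simple. Let $\sigma>0$ be their least distance from the real axis. Let $y=x_j+2\beta\rho_0t-i\sigma$ be the nearest zeros in the lower half-plane, counted modulo the period if there is one. Then there are constants $c_j\ne0$ such that, as $k\to\pm\infty$,}
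\begin{equation}
F(k,t)=2\pi e^{-\sigma|k|}\Big[B_0(\beta k)P_\pm(k)+O\big(|k|^{-1/2}E(\beta k)\big)\Big],
\label{law}
\end{equation}
\[
P_+(k)=\sum_jc_je^{-ikx_j},\qquad P_-(k)=\sum_j\frac{e^{-ikx_j}}{\bar c_j}.
\]
\emph{Moreover, as $K\to\infty$,}
\begin{equation}
\log T_\pm(K)=-2\sigma K+4\sqrt{K\max(\pm\beta,0)}+O(\log K).
\label{tails}
\end{equation}
\emph{In particular, both formulas hold for every rogue wave of every order at all but finitely many times.}

\medskip\noindent\emph{Proof.} The zeros of $\tau$ are the poles of $qr$. They are symmetric about the real axis, and they are periodic if $q$ is. Choose $\sigma'>\sigma$ so that the strip $|\im y|\le\sigma'$ contains only the nearest zeros. In the periodic case we move the contour to $\im y=\mp\sigma'$. In the rational case we close it by Jordan's lemma and surround the more distant zeros by small circles. In both cases $F$ equals $\mp2\pi i\,e^{2i\beta\rho_0kt}$ times the sum of the residues (\ref{res}) at the nearest zeros in that half-plane, up to $O(e^{-\sigma'|k|})$.

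For $\beta=0$ only the term $n=0$ of Eq.~(\ref{res}) is present. For $\beta\ne0$, the coefficients $H_n$ grow at most geometrically. If $s>0$ we use $B_n(s)\le s^{-n/2}B_0(s)$. If $s<0$ we use $B_1(s)=O(|s|^{-3/4})$ and $|B_n(s)|\le|s|^{-n/2}$. The terms with $n\ge1$ thus sum to $O(|k|^{-1/2}E(\beta k))$.

The leading coefficient at a zero $\zeta$ is
\[
H_0=e^{i\phi}\exp\Big[\frac{i\beta\tau_{yy}(\zeta)}{2\tau_y(\zeta)}\Big]\Res_\zeta q .
\]
Since $\tau^\#=\tau$ and $\Res_{\bar\zeta}q=\overline{\Res_\zeta r}$, Eq.~(\ref{resprod}) shows that the leading coefficient at $\bar\zeta$ is $-1/\bar H_0$. Taking $c_j=-iH_0$ at the $j$th lower zero gives Eq.~(\ref{law}).

The upper bound in Eq.~(\ref{tails}) follows by summation. For the lower bound, note that there are $\ell,c>0$ such that the integral or sum of $|P_\pm|^2$ over every interval of length $\ell$ is at least $c$. Indeed, a shift of $k$ changes only the phases of the coefficients, and the exponentials are linearly independent on an interval. In the periodic case this independence is the nonvanishing of a Vandermonde determinant.

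If $\pm\beta\ge0$, then $B_0(\beta k)$ is comparable to $E(\beta k)$, and the interval $K\le|k|\le K+\ell$ gives the lower bound. If $\pm\beta<0$, we have
\[
B_0(\beta k)=\pi^{-1/2}|\beta k|^{-1/4}\cos\big(2\sqrt{|\beta k|}-\pi/4\big)+O(|k|^{-3/4}).
\]
Take two intervals of length $\ell$, starting at $|k|=K$ and $|k|=K+\ell+D$, with $D$ fixed. For large $K$ the arguments of the cosine on them are at least $\frac12D\sqrt{|\beta|/K}$ apart, while their total range is $o(1)$. On one of the intervals the cosine therefore has modulus at least $\frac18D\sqrt{|\beta|/K}$. If $D$ is large enough, the main term dominates the error in mean square on that interval. This gives $T_\pm(K)\ge cK^{-3/2}e^{-2\sigma K}$.

The last assertion follows from Lemma 1. $\square$

\medskip
The polynomial $\tau$ does not depend on $\beta$, so the slope $\sigma$ of a KEE rogue wave is exactly that of its NLSE analog. The one-sided growth is the term $4\sqrt{|\beta|K}$ in Eq.~(\ref{tails}), and it is the same at every order. When there is a single nearest zero, the constants on the two sides, $|c_1|$ and $1/|c_1|$, are reciprocal. For the first order wave $|c_1|=e^{-\beta/(2\sigma)}$.

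\section{Spectra of the chaotic wave field}

Chaotic wavefields are generated by adding noise to a plane wave in a periodic box \cite{bayindir,chaotic}. A Fourier scheme represents such an initial state by a trigonometric polynomial,
\begin{equation}
\psi(x,0)=\psi_0(x)=\sum_{|n|\le n_0}a_ne^{2\pi inx/L}.
\label{start}
\end{equation}
We study the exact solution of Eq.~(\ref{kee}) with these data. The number of modes, their amplitudes and the period are arbitrary, so the result applies to every realization of the noise.

\medskip\noindent\textbf{Theorem 3.} \emph{Let $\beta$ be real and let at least two of the $a_n$ be nonzero. Let $q$ be the periodic NLSE solution associated with $\psi$ by Eq.~(\ref{gauge}). Then:}

(i) \emph{$q$ has a tau function, and its zeros stay at a distance at least $\sigma_*>0$ from the real axis, with $\sigma_*$ independent of $t$;}

(ii) \emph{every bounded interval contains only finitely many times at which $\tau$ has no zeros;}

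(iii) \emph{Eqs.~(\ref{law}) and (\ref{tails}) hold, with $\sigma_*\le\sigma(t)<\infty$, at all times outside a countable set.}

\medskip
Part (iii) follows from (i), (ii), Lemma 1 and Theorem 2. Some times must be excluded, since the spectrum at $t=0$ has no tail. We prove (i) in Steps 1--3 and (ii) in Steps 4 and 5.

The scaling $\psi\to\kappa\psi(\kappa x,\kappa^2t)$, $\beta\to\beta/\kappa$ allows us to take $L=\pi$, so that the wavenumbers are even integers. The initial value of $q$ is the smooth periodic function
\[
q(y,0)=\psi_0e^{-i\theta_0},\qquad\theta_0(y)=\beta\int_0^y(|\psi_0|^2-\rho_0)\,dy' .
\]
The periodic NLSE has a unique global smooth solution with this value \cite{bourgain}. Its $H^1$ norm is bounded for all time by conservation of mass and energy. The positive constants $C$ and $c$ below may change from line to line, and they do not depend on $t$. We use the Banach algebra norms $\|f\|_Y=\sum_k|f_k|e^{Y|k|}$, $Y\ge0$, where $f_k$ are the Fourier coefficients of $f$.

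The NLSE is the compatibility condition of the system \cite{zs}
\begin{equation}
\Phi_y=\begin{pmatrix}-i\lambda&q\\-\bar q&i\lambda\end{pmatrix}\Phi,\qquad
\Phi_t=Z\Phi,\qquad
Z=\begin{pmatrix}-2i\lambda^2+i|q|^2&2\lambda q+iq_y\\-2\lambda\bar q+i\bar q_y&2i\lambda^2-i|q|^2\end{pmatrix}.
\label{lax}
\end{equation}
At each time let $\Phi(y,\lambda)$ solve the first equation with $\Phi(0,\lambda)=I$, and let $M(\lambda)=\Phi(\pi,\lambda)$ be the monodromy matrix. Then $M_t=[Z|_{y=0},M]$. For real $\lambda$ we have $\Phi\in SU(2)$ and $Z$ is anti-Hermitian, so the norms $\|M(\lambda)\pm I\|$ are conserved. Any solution of the Riccati equation
\begin{equation}
m_y+2i\lambda m=q+\bar qm^2
\label{ric}
\end{equation}
gives a vector solution of the first equation in (\ref{lax}), namely
\begin{equation}
\chi(y)=\begin{pmatrix}m(y)\\1\end{pmatrix}\exp\int_0^y(i\lambda-\bar qm)\,dy'.
\label{chi}
\end{equation}

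\medskip\noindent\emph{Step 1. The monodromy matrix at large wavenumbers.} We show that for all integers $n$ with $|n|$ large there is a real $\lambda_n=n+o(1)$ such that, for all $t$,
\begin{equation}
\|M(\lambda_n)-(-1)^nI\|\le C\epsilon_n,\qquad\epsilon_n=e^{-c|n|\log|n|}.
\label{gap}
\end{equation}
This is a version of the known relation between smoothness and spectral gaps \cite{djakov}. The use of a weight that depends on $n$ follows P\"oschel \cite{poschel}.

By conservation it suffices to take $t=0$. In terms of $f=me^{i\theta_0}$, Eq.~(\ref{ric}) becomes
\[
f_y+2i\lambda f=\mathcal N(f),\qquad\mathcal N(f)=\psi_0+i\theta_0'f+\bar\psi_0f^2 .
\]
The coefficients are trigonometric polynomials, so $\|\psi_0\|_Y+\|\theta_0'\|_Y\le Ce^{dY}$ for some $d>0$. Choose $Y$ so that $Ce^{dY}=|n|^{1/2}$. On the unit ball of $\|\cdot\|_Y$, both the norm and the Lipschitz constant of $\mathcal N$ are then at most $2|n|^{1/2}$.

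Let $\Pi$ be the projection onto the wavenumbers $|k|\le|n|$, and let $\lambda$ be real with $|\lambda-n|\le1/4$. The operator $(\partial_y+2i\lambda)^{-1}\Pi$ has norm at most $2/|n|$. Hence $f\mapsto(\partial_y+2i\lambda)^{-1}\Pi\mathcal N(f)$ is a contraction. Its fixed point is continuous in $\lambda$ and satisfies $\|f\|_Y\le4|n|^{-1/2}$. It solves the Riccati equation up to the error $(1-\Pi)\mathcal N(f)$, whose modulus is at most $2|n|^{1/2}e^{-Y|n|}\le\epsilon_n$.

Form $\chi$ from $m=fe^{-i\theta_0}$. It solves the first equation in (\ref{lax}) on $[0,\pi]$ up to $O(\epsilon_n)$. Since $\Phi$ is unitary and $m$ is periodic,
\[
M\chi(0)=e^{\omega}\chi(0)+O(\epsilon_n),\qquad\omega=i\pi\lambda-\int_0^\pi\bar qm\,dy .
\]
As $M$ is unitary and $|\chi(0)|\ge1$, we have $|e^\omega|=1+O(\epsilon_n)$. The continuous function $\im\omega=\pi\lambda+O(|n|^{-1/2})$ takes the value $\pi n$ at some $\lambda_n=n+o(1)$. At that point $[M-(-1)^nI]\chi(0)=O(\epsilon_n)$. For $M\in SU(2)$ the matrices $M\pm I$ are scalar multiples of unitary matrices, and Eq.~(\ref{gap}) follows.

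\medskip\noindent\emph{Step 2. An entire kernel.} Now let $t$ be arbitrary, and let $\lambda$ belong to the region
\[
\mathcal D=\{|\lambda|>\Lambda,\ \operatorname{dist}(\lambda,\mathbb Z)>1/5\}.
\]
The operator $\mathcal R=(\partial_y+2i\lambda)^{-1}$ has norm at most $5/2$ with respect to $\|\cdot\|_0$. The identity $\mathcal Rq=(q-\mathcal Rq_y)/(2i\lambda)$, the Cauchy-Schwarz inequality and the $H^1$ bound give $\|\mathcal Rq\|_0\le C/|\lambda|$. For large $\Lambda$, the equation $m=\mathcal R(q+\bar qm^2)$ can therefore be solved by contraction. We obtain a periodic solution $m(y,\lambda)$ of Eq.~(\ref{ric}) that is holomorphic in $\mathcal D$ and satisfies $\|m\|_0\le C/|\lambda|$. Differentiating the fixed point equation shows that $m_t$ and $m_{tt}$ are bounded on $\mathcal D$, locally uniformly in $t$.

Write $m_0(\lambda)=m(0,\lambda)$ and fix a large integer $n_1>\Lambda$. The function $m_0$ belongs to the Hardy space $\mathcal H^2$ of the half-plane $\im\lambda>n_1+1$. By the Paley-Wiener theorem,
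\begin{equation}
m_0(\lambda)=-\int_0^\infty A(\alpha)e^{2i\lambda\alpha}\,d\alpha .
\label{amp}
\end{equation}
The kernel $A$ is the analog of Simon's $A$-amplitude \cite{simonA}. We invert Eq.~(\ref{amp}) and close the contour downward along circles of half-integer radius. By Jordan's lemma, for $\alpha>0$,
\begin{equation}
A(\alpha)=\frac1\pi\oint_{|\lambda|=n_1+1/2}m_0e^{-2i\lambda\alpha}d\lambda+\frac1\pi\sum_{|n|>n_1}A_n(\alpha),\qquad A_n(\alpha)=\oint_{|\lambda-n|=1/4}m_0e^{-2i\lambda\alpha}d\lambda .
\label{series}
\end{equation}

To estimate $A_n$, note that $(m_0,1)^T$ is an eigenvector of $M$, by Eq.~(\ref{chi}). Hence
\[
M_{21}m_0^2+(M_{22}-M_{11})m_0-M_{12}=0 .
\]
Put $X(\lambda)=[M(\lambda)-M(\lambda_n)]/(\lambda-\lambda_n)$. On the circle $|\lambda-n|=1/4$, Eq.~(\ref{gap}) gives
\begin{equation}
X_{21}m_0^2+(X_{22}-X_{11})m_0-X_{12}=O(\epsilon_n).
\label{quad}
\end{equation}
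On this circle the standard estimate $M=\operatorname{diag}(e^{-i\pi\lambda},e^{i\pi\lambda})+O(1/|n|)$ holds. It follows from one integration by parts in the Volterra equation for $\Phi$, and it is uniform in $t$ by the $H^1$ bound. By the maximum principle, throughout the disk $|\lambda-n|\le1/4$,
\[
X_{12}=o(1),\qquad X_{21}=o(1),\qquad X_{22}-X_{11}=\frac{2i\sin\pi\lambda}{\lambda-n}+o(1).
\]
The last quantity is bounded away from zero. The quadratic on the left of Eq.~(\ref{quad}) thus has a root $m_*=o(1)$ that is holomorphic in the whole disk. Subtracting its equation from Eq.~(\ref{quad}) gives
\[
(m_0-m_*)\big[X_{22}-X_{11}+X_{21}(m_0+m_*)\big]=O(\epsilon_n).
\]
So $m_0-m_*=O(\epsilon_n)$ on the circle. Since $m_*$ does not contribute to $A_n$, for every complex $\alpha$ we have
\[
|A_n(\alpha)|\le C\epsilon_ne^{2(|n|+1)|\alpha|}.
\]

The series (\ref{series}) therefore defines an entire function. For $|\alpha|\le R$ and $R\ge1$, the terms with $c\log|n|\ge4R+1$ have a bounded sum. The other terms have $|n|\le e^{CR}$. Hence
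\begin{equation}
\max_{|\alpha|\le R}|A(\alpha)|\le\exp(e^{CR}),\qquad R\ge1 .
\label{Abound}
\end{equation}
Locally in time we also have $\partial_t^2A_n=O(e^{2(|n|+1)|\alpha|})$. Landau's interpolation inequality then gives $\partial_tA_n=O(\epsilon_n^{1/2}e^{2(|n|+1)|\alpha|})$. Thus $A$ is continuously differentiable in $t$, uniformly for $\alpha$ in compact sets.

\medskip\noindent\emph{Step 3. The tau function.} We recover $q$ from $A$ by an integral equation of Krein type. This method was developed for the focusing problem by Sakhnovich and coworkers \cite{sakhnovich}. We derive the two formulas that we need.

Fix $y>0$. Picard iteration of the first equation in (\ref{lax}) gives
\[
e^{i\lambda y}\Phi_{11}=1+\int_0^yu(s)e^{2i\lambda s}ds,\qquad e^{i\lambda y}\Phi_{12}=\int_0^yv(s)e^{2i\lambda s}ds,
\]
with continuous $u$ and $v$. The lowest order terms of $u$ and $v$ are $-\int_0^{y-s}q(s+s')\bar q(s')ds'$ and $q(s)$. The term of order $2l$ in $u$ and the term of order $2l+1$ in $v$ are integrals over simplices, bounded respectively by
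\[
\|q\|_\infty^{2l}\frac{s^{l-1}(y-s)^l}{(l-1)!\,l!},\qquad\|q\|_\infty^{2l+1}\frac{s^l(y-s)^l}{l!^2}.
\]
Only the lowest order terms contribute to $u(0)$ and $v(y)$, so
\begin{equation}
u(0)=-\int_0^y|q|^2ds,\qquad v(y)=q(y).
\label{ends}
\end{equation}

On $L^2(0,y)$ define $(Vf)(s)=\int_0^sA(s-s')f(s')ds'$ and $\tilde f(s)=\overline{f(y-s)}$. The antiunitary involution $f\mapsto\tilde f$ interchanges $V$ and $V^*$. The symmetries $\Phi_{21}=-\Phi_{12}^\#$ and $\Phi_{22}=\Phi_{11}^\#$ give
\[
e^{i\lambda y}\Phi_{21}=-\int_0^y\tilde v(s)e^{2i\lambda s}ds,\qquad e^{i\lambda y}\Phi_{22}=e^{2i\lambda y}+\int_0^y\tilde u(s)e^{2i\lambda s}ds .
\]
By Eq.~(\ref{chi}) and the bound $\|m\|_0\le C/|\lambda|$, both components of
\[
e^{i\lambda y}\Phi(y,\lambda)\begin{pmatrix}m_0\\1\end{pmatrix}-e^{2i\lambda y}\begin{pmatrix}0\\1\end{pmatrix}
\]
lie in $e^{2i\lambda y}\mathcal H^2$. Their inverse transforms therefore vanish on $(0,y)$. With Eq.~(\ref{amp}), this means that $v=A+Vu$ and $\tilde u+V\tilde v=0$, that is,
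\begin{equation}
u=-V^*v,\qquad(I+VV^*)v=A .
\label{krein}
\end{equation}

Let $\Delta(y)=\det(I+VV^*)\ge1$. The kernel of $VV^*$ is continuous and does not depend on $y$. By Fredholm's classical formula, $\partial_y\log\Delta$ is the value at $(y,y)$ of the kernel of the resolvent operator $V(I+V^*V)^{-1}V^*$. Using the involution and Eqs.~(\ref{ends}) and (\ref{krein}), we find
\begin{equation}
\partial_y\log\Delta=\big\langle(I+V^*V)^{-1}\tilde A,\tilde A\big\rangle=\big\langle(I+VV^*)^{-1}A,A\big\rangle=(V^*v)(0)=\int_0^y|q|^2ds .
\label{logdet}
\end{equation}

We now rescale $(0,y)$ to $(0,1)$ and replace $y$ by a complex number $z$. Let $V_z$ have the kernel $zA(z(s-s'))$ for $s>s'$, and let $W_z$ have the kernel $zA^\#(z(s'-s))$ for $s'>s$. Both kernels are zero elsewhere. These Hilbert-Schmidt operators are entire in $z$ and $C^1$ in $t$. For $z>0$, Eqs.~(\ref{ends}) and (\ref{krein}) give
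\[
\Delta(z)=\det(I+V_zW_z),\qquad q(z)=A(z)-z\int_0^1A(z-zs)\big[W_z(I+V_zW_z)^{-1}A(z\,\cdot)\big](s)\,ds .
\]
Both $\det(I+K)$ and $\det(I+K)(I+K)^{-1}$ are entire functions of a trace class operator $K$ \cite{simonT}. Hence $\tau=e^{-\rho_0z^2/2}\Delta$ and $g=\tau q$ are entire in $z$ and $C^1$ in $t$.

By Eq.~(\ref{logdet}), Eq.~(\ref{tau}) holds for $y>0$. The meromorphic functions $g/\tau$ and $\partial_z^2\log\tau$ are periodic by the identity theorem, so Eq.~(\ref{tau}) holds on the whole real axis. In particular $\partial_z^2\log\tau$ has no real poles, and so $\tau>0$ there.

Finally, Eq.~(\ref{Abound}) gives $\|V_z\|,\|W_z\|\le C|z|$ for $|z|\le1$. Thus $qr$ has no pole in a disk $|z|<\sigma_*$ that is independent of $t$. Moving the origin to another real point conjugates $M(\lambda_n)$ by a unitary matrix and preserves the $H^1$ norm. All the constants are unchanged, so the same radius works at every real point. This proves (i).

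\medskip\noindent\emph{Step 4. Growth of the tau function.} We claim that
\begin{equation}
\log|\Delta(z)|\le e^{CR}\qquad\text{for }|z|\le R,\ R\ge1 .
\label{growth}
\end{equation}
Let $\mathcal M=2+\max_{|\alpha|\le2R}|A|$ and $p=\lceil\log_2\mathcal M\rceil+1$. By Cauchy's estimates, the first $p$ terms of the Taylor series of $A$ approximate it to within $1$ on $|\alpha|\le R$.

Divide $(0,1)$ into $\lceil R\rceil$ equal intervals. If $s$ and $s'$ lie in the same interval, then $|z(s-s')|\le1$, and the kernel of $V_z$ is at most $CR$. If they lie in different intervals, we replace $A$ by its Taylor polynomial, with an error of at most $R$ in the kernel. The polynomial part maps into functions that are polynomials of degree less than $p$ on each interval. So $V_z$ is the sum of an operator of rank at most $p\lceil R\rceil$ and an operator of Hilbert-Schmidt norm at most $CR$. The same is true of $W_z$.

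It follows that $V_zW_z$ is the sum of an operator of rank at most $2p\lceil R\rceil$ and an operator of trace norm at most $CR^2$. Its norm is at most $R^2\mathcal M^2$. The bound $|\det(I+K)|\le\prod_j(1+s_j)$, where $s_j$ are the singular values of $K$ \cite{simonT}, gives
\[
\log|\Delta(z)|\le2p\lceil R\rceil\log(1+R^2\mathcal M^2)+CR^2 .
\]
Together with Eq.~(\ref{Abound}), this proves Eq.~(\ref{growth}).

\medskip\noindent\emph{Step 5. Existence of zeros.} Suppose that $\tau$ has no zeros at some time. Then $\log\Delta$ is entire, vanishes at the origin, and has its real part bounded above by Eq.~(\ref{growth}). The Borel-Carath\'eodory inequality and Cauchy's estimates show that $\rho=qr=\partial_z^2\log\Delta$ satisfies $|\rho(z)|\le e^{C(1+|z|)}$. Since $\rho$ is periodic, a shift of contour shows that its Fourier coefficients $\rho_k$ vanish for $|k|>C$. This constant does not depend on the time.

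Suppose that such times accumulate at $t_0$. For $|k|>C$, the smooth function $\rho_k(t)$ then vanishes at $t_0$ together with all its derivatives. Replace every function by its formal Taylor series in $t-t_0$. The intensity $\rho$ becomes a trigonometric polynomial in $y$ with coefficients in the ring $\mathbb C[[t-t_0]]$. Let $d_0\ge0$ be its largest wavenumber.

Put $\eta=\im(\bar qq_y)$ and $S=2|q_y|^2-\rho^2$. The local conservation laws of the NLSE are
\[
\rho_t=-2\eta_y,\qquad\eta_t=-\big(S-\tfrac12\rho_{yy}\big)_y .
\]
They show that the formal series of $\eta$ and $S$ also contain no wavenumbers with $|k|>d_0$. The identity $\rho|q_y|^2=\eta^2+\rho_y^2/4$ can be written as
\begin{equation}
\rho^3=2\eta^2+\tfrac12\rho_y^2-\rho S .
\end{equation}
The ring $\mathbb C[[t-t_0]]$ has no zero divisors, so the left side contains the wavenumber $3d_0$. The right side contains none above $2d_0$. Hence $d_0=0$.

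At time $t_0$ both $\rho$ and $\eta$ are therefore constant, and $q$ is a plane wave. By uniqueness it is a plane wave at all times. Then so is $\psi_0$, contrary to the assumption. This proves (ii) and completes the proof of Theorem 3. $\square$

\medskip
In \cite{bayindir} the field is multiplied by a super-Gaussian mask before its spectrum is taken. A mask $\exp\{-[(x-x_c)/x_w]^{2p}\}$, with $p$ a positive integer, is entire, has no zeros, and decays rapidly in every horizontal strip. The contour shift in Theorem 2 therefore still applies, now on the whole line. The sums $P_\pm$ run over all periodic copies of the nearest zeros, each weighted by the value of the mask there. They converge absolutely to nonzero almost periodic functions, whose mean squares over sufficiently long intervals are uniformly positive. Hence Eq.~(\ref{tails}) also holds for the masked spectrum, with the same $\sigma$.

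For $\beta\ne0$, Theorem 3 gives
\begin{equation}
\lim_{K\to\infty}\frac1{\sqrt K}\log\frac{T_+(K)}{T_-(K)}=4\operatorname{sgn}(\beta)\sqrt{|\beta|}
\label{ratio}
\end{equation}
at every time outside a countable set. The limit does not depend on the noise, the period or the time, and it equals the value for an individual rogue wave. It is consistent with the excess of energy at positive wavenumbers that was noticed in \cite{bayindir} for $\beta=1.75$. The asymmetry is of order $\sqrt K$ on the logarithmic scale, while the triangle is of order $K$, so the triangle remains the more prominent feature. Our formulas are asymptotic at fixed time. We do not estimate the wavenumber beyond which they become accurate, and in a given experiment it may lie outside the measured range.

\section{Conclusion}

In this paper we have shown that the spectral tails of individual rogue waves and of chaotic wavefields of the Kundu-Eckhaus equation obey the same law, Eq.~(\ref{law}). For the first order rogue wave we have found the whole spectrum and the gain in warning time. For rogue waves of any order the slope of the triangle equals that of the NLSE, and the asymmetry comes from a Bessel factor that depends only on $\beta k$. Every periodic field started from finitely many modes, other than a plane wave, has an entire tau function, and this function has simple zeros at all times outside a countable set. This proves the universal triangular spectrum for both equations, and it shows that chaos does not remove the asymmetry of the KEE tails. It also shows that a triangular tail does not by itself signal a rogue wave, because such a tail is present at almost every time. A spectral warning has to rely on quantitative features such as the slope $\sigma(t)$.

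\end{document}
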